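\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\MUCZ}{\mu_{\scriptscriptstyle CZ}}
\newcommand{\bx}{\bar{x}}
\newcommand{\bg}{\bar{\gamma}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Rigidity of the Coisotropic Maslov Index]{A Short Proof of the Rigidity of the Coisotropic Maslov Index}
\author{Claude}
\date{Autonomous unpublished manuscript}


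\begin{abstract}
We give a short proof of the theorem of Ginzburg and Bator\'eo on Maslov index and area rigidity for stable displaceable coisotropic submanifolds of closed rational symplectic manifolds. Floer theory enters only through four standard properties of the action selector of the fundamental class. The required loop is found by applying the intermediate value theorem to a family of cone-shaped Hamiltonians whose apex lies slightly off the submanifold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main Results}

\subsection{Introduction}
This paper gives a new proof of the following rigidity phenomenon. A closed, stable, displaceable coisotropic submanifold of codimension $k$ in a $2n$-dimensional symplectic manifold carries a non-trivial leaf-wise loop with Maslov index between $1$ and $2n+1-k$. The area of this loop is positive and, up to an arbitrarily small error, at most the displacement energy. Ginzburg~\cite{Gi:maslov} established this for symplectically aspherical manifolds, and Bator\'eo~\cite{Ba} extended it to three classes of rational manifolds. We prove Bator\'eo's theorem in all three cases.

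The use of Hamiltonians supported near a submanifold to bound its Maslov class goes back to Viterbo's work on Lagrangian tori~\cite{Vi}; see also Th\'eret~\cite{Th}, Kerman--\c{S}irik\c{c}i~\cite{KS} and Kerman~\cite{Ke}. In~\cite{Ba} this method has three main components. The first is a ``pinned'' action selector, built from filtered Floer homology after~\cite{Ke,KS}. The second is a lower bound on the energy of Floer trajectories, adapted from~\cite{Bo,Gi:coiso}, which makes the area positive. The third is a lemma from~\cite{Gi:maslov} which locates the selected orbit near the maximum of the Hamiltonian.

Our proof needs none of these components, and no Floer complex or Floer trajectory appears in it. We use the ordinary action selector $c$ of the fundamental class. Kerman points out in \cite[Section~1.1]{Ke} that a direct application of this selector to Lagrangian tori gives only the lower bound $0$ for the Maslov index. The new ingredient here is the choice of Hamiltonians. They are cones, in the directions normal to the submanifold, over the neighborhoods of a segment, with apex above one end of the segment. The difference $\max K-c(K)$ is very small for a thin cone $K$ and large for a thick one. When it takes a suitable intermediate value, the selected orbit must lie at the base of the cone. There it has the right index, and an elementary inequality shows that its area is positive.

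Two auxiliary steps have direct precedents. Lemma~\ref{lem:orbits} is a version, for an indefinite Hessian, of the index computations in \cite[Section~3.1]{Gi:maslov}. Lemma~\ref{lem:spectrum} is the usual Sard argument for action spectra. Both are proved below. The idea of exploiting the linear change of areas under translation in the normal directions is familiar from Sikorav's work on tori~\cite{Si}.

\subsection{Coisotropic Maslov Index}
Let $M^{2n-k}$ be a coisotropic submanifold of $(W^{2n},\omega)$. Write $\omega_M=\omega|_M$ and let $\Ff$ be the characteristic foliation, so that $T\Ff=\ker\omega_M$. Then
$$
TW|_M\cong (T\Ff\oplus T^*\Ff)\oplus TM/T\Ff
$$
as symplectic vector bundles. Let $\bg=(\gamma,u)$ be a loop tangent to $\Ff$ together with a capping $u\colon D^2\to W$, and set $\Area(\bg)=\int_u\omega$. Choose a frame of $\gamma^*T\Ff$; one always exists when $M$ is stable. Transport the first summand along $\gamma$ by this frame and its dual, and the second summand by the holonomy of $\Ff$. In the trivialization of $\gamma^*TW$ given by $u$, we obtain a path $\Psi$ in $\Sp(2n)$.

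\begin{Definition}[\cite{Gi:maslov,Zi}]
\label{def:maslov}
The \emph{coisotropic Maslov index} of $\bg$ is $\mu(\bg)=-\Delta(\Psi)$, where $\Delta$ is the mean index.
\end{Definition}

The index does not depend on the frame or on the splitting; see \cite{Ba,Gi:maslov,Zi}. It changes sign when the orientation of $\bg$ is reversed. With the conventions of Section~\ref{sec:prelim}, a constant loop capped by a sphere $S$ has index $2\pr{c_1}{S}$.

\subsection{Rigidity of the Coisotropic Maslov Index (Main Theorem)}
The terminology in the following statement is recalled in Section~\ref{sec:prelim}.

\begin{Theorem}[\cite{Ba}]
\label{thm:main}
Let $M^{2n-k}$ be a closed, stable, displaceable coisotropic submanifold of a closed rational symplectic manifold $(W^{2n},\omega)$. Suppose that at least one of the following holds:
\begin{itemize}
\item $W$ is negative monotone;
\item the displacement energy $e(M)$ is less than the rationality constant $\hbar$;
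\item the minimal Chern number $N$ satisfies $2n+1<2N$.
\end{itemize}
Then for every $\varepsilon>0$ there is a capped loop $\bg=(\gamma,u)$, with $\gamma$ tangent to $\Ff$ and non-contractible in its leaf, such that
$$
1\leq\mu(\bg)\leq 2n+1-k
\qquad\text{and}\qquad
0<\Area(\bg)\leq e(M)+\varepsilon .
$$
\end{Theorem}

\begin{Remark}
Each of the three hypotheses implies that
\begin{equation}
\label{eq:nosphere}
\text{no $S\in\pi_2(W)$ has both $0<\pr{\omega}{S}\leq e(M)$ and $1\leq\pr{c_1}{S}\leq n$.}
\end{equation}
The proof uses them only through~\eqref{eq:nosphere}.
\end{Remark}

\section{Preliminaries}
\label{sec:prelim}
Here we fix conventions, state the standard results that we use, and describe the periodic orbits near a stable coisotropic submanifold.

\subsection{Symplectic Manifolds and Hamiltonians}
Throughout, $W$ is closed and, without loss of generality, connected. It is \emph{rational}, which means that the group $\pr{\omega}{\pi_2(W)}\subset\R$ is discrete. The positive generators of this group and of $\pr{c_1}{\pi_2(W)}$ are denoted by $\hbar$ and $N$, with the value $\infty$ for a trivial group. One calls $W$ \emph{negative monotone} if $c_1$ is a negative multiple of $[\omega]$ on $\pi_2(W)$.

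A Hamiltonian $H\colon S^1\times W\to\R$ has vector field $X_H$, given by $\iota_{X_H}\omega=-dH$, time-one map $\varphi_H$ and Hofer norm $\|H\|=\int_0^1(\max H_t-\min H_t)\,dt$. It \emph{displaces} a set $Z$ if $\varphi_H(Z)\cap Z=\emptyset$. The \emph{displacement energy} $e(Z)$ is the infimum of $\|H\|$ over all such $H$. The action of a capped loop $\bx=(x,u)$ is
$$
\A_H(\bx)=-\int_u\omega+\int_0^1H_t(x(t))\,dt .
$$

\subsection{Capped Periodic Orbits and the Action Selector}

\subsubsection{Conley--Zehnder and Mean Indices}
The indices $\MUCZ$ and $\Delta$ of~\cite{SZ} are normalized as in \cite{Ba,GG:action}. Thus a non-degenerate critical point of an autonomous Hamiltonian, with small Hessian, Morse index $i$ and trivial capping, has $\MUCZ=i-n$. Attaching a sphere $S$ to the capping adds $-2\pr{c_1}{S}$ to both indices. The mean index of a path depends continuously on the path. Modulo $2$, the eigenvalues of the end point determine it up to finitely many possibilities.

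For a path $\Phi$ in $\Sp(2l)$ starting at the identity, let $\mu_-(\Phi)$ and $\mu_+(\Phi)$ be the lower and upper limits of $\MUCZ(\Phi')$ as non-degenerate paths $\Phi'$ tend to $\Phi$. The indices $\mu_\pm$ and $\Delta$ are additive under direct sums, and
\begin{equation}
\label{eq:indices}
\Delta-l\leq\mu_-\leq\mu_+\leq\Delta+l,
\qquad
\mu_+-\mu_-=\dim\ker(\Phi(1)-I);
\end{equation}
see \cite{Lo} and \cite[Section~4]{GG:LS}. For instance, the shear of $\R^2$ generated by $\beta p^2/2$ has $\Delta=0$ and
\begin{equation}
\label{eq:shear}
(\mu_-,\mu_+)=(-1,0)\ \text{ if }\beta>0,
\qquad
(\mu_-,\mu_+)=(0,1)\ \text{ if }\beta<0 .
\end{equation}
Indeed, $\mu_+-\mu_-=1$, and the perturbations $\beta(p^2\pm\epsilon q^2)/2$ realize both values.

\subsubsection{The Action Selector}
Let $c(H)$ be the action selector, or spectral invariant, of the fundamental class of $W$; see \cite{Sc,Oh}. Hamiltonians are not required to have zero mean. We use the following properties, for which we refer to \cite{Oh,Us} and \cite[Section~6]{GG:action}.
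\begin{enumerate}
\item[(S1)] $c(H)-c(K)\leq\max(H-K)$.
\item[(S2)] $c(K)=\max K$ if $K$ is autonomous and sufficiently $C^2$-small.
\item[(S3)] If $H$ is non-degenerate, then $c(H)=\A_H(\bx)$ for some capped one-periodic orbit $\bx$ with $\MUCZ(\bx)=n$.
\item[(S4)] If $K\geq0$ and $H$ displaces the support of $K$, then $c(K)\leq\|H\|$.
\end{enumerate}
When $W$ is not weakly monotone, the construction of $c$ relies on virtual cycles, as does the Floer homology used in~\cite{Ba}.

By (S1), $c$ is monotone and extends by uniform continuity to continuous functions on $W$. Property (S4) persists, by monotonicity. Comparison with $0$ and with a small bump function gives
\begin{equation}
\label{eq:positive}
0<c(K)\leq\max K\qquad\text{for continuous } K\geq0,\ K\not\equiv0 .
\end{equation}

Every smooth $K\colon W\to\R$ has a \emph{carrier}, by which we mean a capped one-periodic orbit $\bx$ with
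\begin{equation}
\label{eq:carrier}
\A_K(\bx)=c(K)\qquad\text{and}\qquad\mu_-(\bx)\leq n\leq\mu_+(\bx).
\end{equation}
To see this, apply (S3) to non-degenerate Hamiltonians converging smoothly to $K$. A subsequence of the resulting orbits converges to an orbit $x$ of $K$. Adding thin cylinders to their cappings gives cappings $u_i$ of $x$ with $\A_K(x,u_i)\to c(K)$. For large $i$, the equality in~\eqref{eq:carrier} holds for $(x,u_i)$ by rationality. The inequalities hold by the definition of $\mu_\pm$, since recapping shifts all the indices equally.

\subsection{Stable Coisotropic Submanifolds and Maslov Index}
A closed coisotropic submanifold $M$ is \emph{stable} if it carries one-forms $\alpha_1,\dots,\alpha_k$ which restrict to a coframe of $T\Ff$ and satisfy $T\Ff\subset\ker d\alpha_j$. By the coisotropic neighborhood theorem (see~\cite{Bo}), $M=M\times\{0\}$ then has a neighborhood of the form
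\begin{equation}
\label{eq:normal}
U=M\times B,\qquad \omega=\omega_M+\sum_j d(p_j\alpha_j),
\end{equation}
where $B\subset\R^k$ is a small open ball about the origin, with coordinates $p$.

Let $Y_1,\dots,Y_k$ be the frame of $T\Ff$ dual to the $\alpha_j$. By Cartan's formula, the flow of each $Y_i$ preserves $\omega_M$ and every $\alpha_j$, and hence every $Y_j$. These flows therefore generate a locally free action $v\mapsto\psi^v$ of $\R^k$ on $M$. A \emph{geodesic with velocity $v\in\R^k$} is a loop
$$
\gamma(t)=\psi^{tv}(q),\quad t\in[0,1],\qquad\text{where }\psi^v(q)=q .
$$
The forms $\alpha_j$ are closed on the leaves and $\int_\gamma\alpha_j=v_j$. So $\gamma$ is non-contractible in its leaf if $v\neq0$, while for $v=0$ it is constant.

\begin{Definition}
Let $\Sigma\subset\R^k\times\R$ be the set of pairs $(v,\Area(\bg))$, where $\bg$ is a capped geodesic with velocity $v$, and let $V$ be the projection of $\Sigma$ to $\R^k$. Let $\Sigma_*\subset\Sigma$ consist of the pairs realized by some $\bg$ with
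$$
1\leq\mu(\bg)\leq 2n+1-k\ \text{ if }v\neq0,
\qquad
1\leq\mu(\bg)\leq 2n\ \text{ if }v=0 .
$$
\end{Definition}

\begin{Lemma}
\label{lem:spectrum}
\emph{(i)} The sets $V$, $\Sigma$ and $\Sigma_*$ are closed. The origin is an isolated point of $V$ and of $\Sigma$.

\emph{(ii)} If $\phi$ is a smooth real function on an open set $O\subset\R^k\times\R$, then $\phi(\Sigma\cap O)$ has measure zero.
\end{Lemma}

\begin{proof}
(i) Let $\bg_i$ be capped geodesics with convergent velocities. Since $M$ is compact, a subsequence of the $\gamma_i$ converges to a geodesic $\gamma$. Adding thin cylinders gives cappings of $\gamma$ whose areas and Maslov indices differ from those of $\bg_i$ by $o(1)$. The areas of all cappings of $\gamma$ form a coset of a discrete subgroup of $\R$, and so do their Maslov indices. Hence the three sets are closed. The origin is isolated in $V$ because $\psi$ is a locally free action on a compact manifold. It is then isolated in $\Sigma$ by rationality.

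(ii) Fix a capped geodesic with initial point $q_0$ and velocity $v_0$. For $z=(q,v)$ in a small ball about $(q_0,v_0)$, close up the path $\psi^{tv}(q)$ by the shortest segment of an auxiliary metric on $M$. Cap the resulting loops $\gamma_z$ continuously in $z$, and consider the smooth map
$$
F(z)=\Big(\int_{\gamma_z}\alpha_1,\ \dots,\ \int_{\gamma_z}\alpha_k,\ \Area(\bg_z)\Big).
$$
The derivatives of its components along a variation $\zeta$ of the loop are the integrals of $d\alpha_j(\zeta,\dot\gamma_z)$ and $\omega_M(\zeta,\dot\gamma_z)$. They vanish when $\psi^v(q)=q$, because then $\dot\gamma_z\in T\Ff$. Countably many such balls account for all geodesics contractible in $W$, and recapping adds to $F$ one of countably many constants. Thus $\phi(\Sigma\cap O)$ consists of critical values of countably many smooth functions $\phi\circ F$, and Sard's theorem applies.
\end{proof}

In the neighborhood~\eqref{eq:normal} we have $\iota_{Y_j}\omega=-dp_j$. Hence the flow of a Hamiltonian $h(p)$ is
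\begin{equation}
\label{eq:flow}
(q,p)\mapsto(\psi^{t\nabla h(p)}(q),p).
\end{equation}

\begin{Lemma}
\label{lem:orbits}
Suppose that a carrier $\bx$ of a smooth function $K$ lies in $M\times\{p\}$, and that near this set $K$ is a function $h$ of the normal coordinates alone. Then there is a capped geodesic $\bg$ with velocity $v=-\nabla h(p)$ such that
$$
c(K)=\Area(\bg)+h(p)+\pr{v}{p}.
$$
If the Hessian $Q$ of $h$ at $p$ has one positive and $k-1$ negative eigenvalues, then moreover $1\leq\mu(\bg)\leq2n+1-k$.
\end{Lemma}

\begin{proof}
Move $x$ to $M$ through the submanifolds $M\times\{\tau p\}$, $\tau\in[0,1]$, dragging the capping along, and then reverse the orientation. By~\eqref{eq:flow}, the result is a capped geodesic $\bg$ with velocity $v$. Stokes' theorem and~\eqref{eq:normal} give $-\Area(\bx)=\Area(\bg)+\pr{v}{p}$, which is the first assertion.

The bundle $TU$ is the symplectic direct sum of $\xi=\bigcap_j\ker\alpha_j\subset TM$ and the trivial bundle with symplectic frame $\partial_{p_j},Y_j$. The linearized flow along $x$ preserves this splitting. On $\xi\cong TM/T\Ff$ it is the holonomy $d\psi^{-tv}$, and on the trivial bundle it is the shear generated by $Q$. Now replace $p$ by $\tau p$ and $Q$ by $\tau Q$. The eigenvalues of the return map do not depend on $\tau$, so neither does the mean index. At $\tau=0$ we get the path of Definition~\ref{def:maslov} for the reverse of $\bg$. Therefore $\Delta(\bx)=\mu(\bg)$.

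The differences $\mu_\pm-\Delta$ do not depend on the trivialization, so we may compute them summand by summand. By~\eqref{eq:indices}, the contributions of $\xi$ are at most $n-k$ in absolute value. Diagonalizing $Q$ and using~\eqref{eq:shear}, we see that the shear has $\Delta=0$, $\mu_-=-1$ and $\mu_+=k-1$. Hence
$$
\mu(\bg)-(n-k)-1\leq\mu_-(\bx)\leq n\leq\mu_+(\bx)\leq\mu(\bg)+n-1,
$$
which is the second assertion.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{The Action Selector of a Cone}
Let $\Omega\subset B$ be a compact convex set, $m$ an interior point of $\Omega$, and $\lambda>0$. Let $g$ be the function on $\R^k$ which is positively homogeneous of degree one in $p-m$ and equals $1$ on $\partial\Omega$. The \emph{cone with base $\Omega$, apex $m$ and height $\lambda$} is the continuous function on $W$ given by
$$
K=\lambda\max\{1-g(p),0\}
$$
on $U$ and by zero elsewhere. We denote the support function of $\Omega$ by
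$$
\sigma(v)=\max_{p\in\Omega}\pr{v}{p}.
$$

\begin{Proposition}
\label{prop:cone}
For every cone $K$ there is a pair $(v,A)\in\Sigma$ with
\begin{equation}
\label{eq:slope}
\sigma(v)\leq\lambda+\pr{v}{m}
\end{equation}
for which one of the following alternatives holds:
\begin{align*}
\text{\emph{(apex)}}\qquad & c(K)=A+\lambda+\pr{v}{m};\\
\text{\emph{(base)}}\qquad & c(K)=A+\sigma(v)\quad\text{and}\quad(v,A)\in\Sigma_* .
\end{align*}
\end{Proposition}

Note that if $\Omega$ contains the ball of radius $r$ about $m$, then~\eqref{eq:slope} gives $|v|\leq\lambda/r$.

\begin{proof}
The conclusion bounds $v$ and $A$, and the sets $\Sigma$ and $\Sigma_*$ are closed. So the conclusion passes to Hausdorff limits of $\Omega$, and we may assume that $\partial\Omega$ is smooth and positively curved. For the same reason, it suffices to obtain the equality in (apex) or (base) up to an arbitrarily small error. We do this by smoothing $K$.

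Extend $g(p)$ from a neighborhood of $M\times\Omega$ to a function $G$ on $W$ which, outside $M\times\Omega$, is greater than $1$, is Morse and has no local minima. This is possible because every component of $W\setminus(M\times\operatorname{int}\Omega)$ has non-empty boundary, so that critical points of index zero can be cancelled; see \cite[Theorem~8.1]{Mi}. For small $\eta>0$, choose a smooth function $\chi\colon[0,\infty)\to[0,1]$ with
$$
\chi=0\text{ near }0,\quad \chi=1\text{ on }[\eta,1-\eta],\quad \chi'<0\text{ on }(1-\eta,\infty),\quad \chi(1)\leq\eta,
$$
and set
$$
K_\eta=f\circ G,\qquad f(y)=\lambda-\lambda\int_0^y\chi .
$$
Then $K_\eta$ is smooth and $K_\eta=K+O(\eta)$ uniformly. On $\{G\geq1\}$ the periods of the non-constant orbits of $G$ are bounded away from zero (see~\cite{Yo}), and $0<|f'(G)|\leq\lambda\chi(1)$. We take $\chi(1)$ so small that all one-periodic orbits of $K_\eta$ in this region are non-degenerate critical points with small Hessian.

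Let $\bx$ be a carrier of $K_\eta$. It lies on some level $G=y$.

Suppose that $y>1$. Then $x$ is a critical point of $G$, of Morse index $i\in[1,2n]$, and its capping is a sphere, which we write as $-S$. We have
$$
n=\MUCZ(\bx)=(2n-i)-n+2\pr{c_1}{S},
$$
so $2\pr{c_1}{S}=i$. Thus $(0,A)\in\Sigma_*$ for $A=\pr{\omega}{S}$, and $c(K_\eta)=A+O(\eta)$. This is (base) with $v=0$.

Suppose that $y\leq1$, so that $x$ lies in $M\times\{p\}$ with $g(p)=y$. Lemma~\ref{lem:orbits} gives a pair $(v,A)\in\Sigma$ with $v=\lambda\chi(y)\nabla g(p)$, or $v=0$ if $p=m$. By the homogeneity and convexity of $g$,
$$
\pr{v}{p-m}=\lambda y\chi(y)\qquad\text{and}\qquad\sigma(v)=\pr{v}{m}+\lambda\chi(y).
$$
Hence~\eqref{eq:slope} holds, and
$$
c(K_\eta)=A+\pr{v}{m}+\big[f(y)+\lambda y\chi(y)\big].
$$
If $y\leq1-\eta$, the bracket is $\lambda+O(\eta)$, and we have (apex). If $1-\eta<y\leq1$, the bracket is $\lambda\chi(y)+O(\eta)$, so $c(K_\eta)=A+\sigma(v)+O(\eta)$. In this last case $f'(y)<0<f''(y)$. The Hessian
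$$
Q=f''(y)\,dg\otimes dg+f'(y)\,d^2g
$$
is then positive on the line spanned by $p-m$ and negative definite on the hyperplane $\ker dg$. So $(v,A)\in\Sigma_*$ by Lemma~\ref{lem:orbits}, and we have (base).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Put $E=e(M)+\varepsilon$. By~\eqref{eq:nosphere} and rationality, after decreasing $\varepsilon$ we may assume that $\Sigma_*$ contains no pair $(0,A)$ with $0<A\leq E$. It therefore suffices to find
\begin{equation}
\label{eq:goal}
(v,A)\in\Sigma_*\qquad\text{with}\qquad 0<A\leq E .
\end{equation}
Some Hamiltonian of Hofer norm at most $E$ displaces $M$. Shrink the ball $B$ so that this Hamiltonian displaces $U$, and denote the radius of $B$ by $3R$. By (S4), every cone $K$ satisfies $c(K)\leq E$.

\medskip
\emph{Step 1: The family of cones.}
We make three generic choices, each by Lemma~\ref{lem:spectrum}(ii).

First, choose a slope $s>2E/R$ such that $|v|\neq s$ for all $v\in V$.

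Second, choose a unit vector $\nu\in\R^k$ such that $\pr{v}{\nu}\neq0$ for all $v\in V\setminus\{0\}$. To do so, put $w_1=1$, successively pick $w_j$ outside the set of values of
$$
-(w_1v_1+\dots+w_{j-1}v_{j-1})/v_j\qquad\text{on }V\cap\{v_j\neq0\},
$$
and take $\nu=w/|w|$. The set $\{v\in V: 0<|v|\leq s\}$ is compact by Lemma~\ref{lem:spectrum}(i). Hence there is $\delta\in(0,s)$ such that
\begin{equation}
\label{eq:delta}
|v|\leq s-\delta\quad\text{and}\quad|\pr{v}{\nu}|\geq\delta
\qquad\text{for all }v\in V\text{ with }0<|v|\leq s .
\end{equation}

Third, choose a number $a$ with $0<a<\delta^2R/(4s^2)$ which is not a value of $A/\pr{v}{\nu}$ on $\Sigma\cap\{v\neq0\}$, and put $b=-a\nu$. Then $A+\pr{v}{b}$ vanishes on $\Sigma$ only at the origin. By Lemma~\ref{lem:spectrum}(i), there is $\kappa>0$ such that
\begin{equation}
\label{eq:kappa}
|A+\pr{v}{b}|\geq\kappa
\qquad\text{for all }(v,A)\in\Sigma\setminus\{(0,0)\}\text{ with }|v|\leq s .
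\end{equation}

Now take $\theta\in(0,a)$ so small that
$$
r_0:=2s\theta/\delta\qquad\text{satisfies}\qquad sr_0<\min\{\kappa,E\}.
$$
In particular $r_0<R$ and $\delta\theta<sr_0<E$. Put $m=\theta\nu$. The segment from $-R\nu$ to $m$ contains both $b$ and $0$. For $r\in[r_0,R]$, let $\Omega_r\subset B$ be the closed $r$-neighborhood of this segment, and let $K_r$ be the cone with base $\Omega_r$, apex $m$ and height $sr$. By (S1), the function
$$
D(r)=sr-c(K_r)
$$
is continuous.

\medskip
\emph{Step 2: We have $D(r_0)<\delta\theta<D(R)$.}
The second inequality is immediate, since $D(R)\geq sR-E>E$.

For the first, write $b=(1-t)m+t(-R\nu)$, where
$$
t=\frac{a+\theta}{R+\theta}<\frac{2a}{R}<1 .
$$
Let $K'$ be the cone with apex $b$ and height $\lambda'=(1-t)sr_0$ whose base is the ball of radius $r_0$ about $b$. This ball lies in $\Omega_{r_0}$, where $K_{r_0}$ is a non-negative concave function of $p$. It follows that $K_{r_0}\geq\lambda'$ at $p=b$, and then that $K_{r_0}\geq K'$.

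Proposition~\ref{prop:cone}, applied to $K'$, gives $(v,A)\in\Sigma$ with $r_0|v|\leq\lambda'$ and
$$
c(K')=A+\pr{v}{b}+\lambda'\qquad\text{or}\qquad c(K')=A+\pr{v}{b}+r_0|v| .
$$
By~\eqref{eq:positive} we have $0<c(K')\leq\lambda'$. In both cases, therefore, $|v|\leq s$ and $|A+\pr{v}{b}|\leq\lambda'<\kappa$. So $(v,A)=(0,0)$ by~\eqref{eq:kappa}, and since $c(K')>0$ we must have $c(K')=\lambda'$. By monotonicity,
$$
D(r_0)\leq sr_0-\lambda'=t\,sr_0<\frac{2a}{R}\cdot\frac{2s^2\theta}{\delta}<\delta\theta .
$$

\medskip
\emph{Step 3: An intermediate value.}
By Lemma~\ref{lem:spectrum}(ii), there is a number $d$ with $D(r_0)<d<\delta\theta$ which is not a value of $-A-\pr{v}{m}$ on $\Sigma$. By Step~2, $D(r)=d$ for some $r\in[r_0,R]$.

Apply Proposition~\ref{prop:cone} to $K_r$. The alternative (apex) would give $d=-A-\pr{v}{m}$, which we have excluded. Hence (base) holds: there is $(v,A)\in\Sigma_*$ satisfying~\eqref{eq:slope}, and so $|v|\leq s$, with
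$$
A=c(K_r)-\sigma(v)=\big(sr-\sigma(v)\big)-d .
$$
Since $0\in\Omega_r$, we have $\sigma(v)\geq0$, and so $A\leq c(K_r)\leq E$.

It remains to check that $sr-\sigma(v)\geq\delta\theta$. If $\pr{v}{\nu}<0$, then~\eqref{eq:slope} and~\eqref{eq:delta} give
$$
sr-\sigma(v)\geq-\pr{v}{m}=\theta\,|\pr{v}{\nu}|\geq\delta\theta .
$$
If $\pr{v}{\nu}\geq0$, then $\pr{v}{\cdot}$ attains its maximum over the segment at $m$, so $\sigma(v)=\pr{v}{m}+r|v|$. Also $|v|\leq s-\delta$, by~\eqref{eq:delta} or because $v=0$. Hence
$$
sr-\sigma(v)=r(s-|v|)-\pr{v}{m}\geq r_0\delta-s\theta=s\theta\geq\delta\theta .
$$
In either case $A\geq\delta\theta-d>0$. This proves~\eqref{eq:goal}, and with it the theorem. \qed

\end{document}
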